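\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[A short proof of finite generation]{A short proof of finite generation for the section ring of the determinant of cohomology}
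\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belkale and Gibney proved that the determinant of cohomology on the stack of $\SL(r)$-bundles over a stable curve has a finitely generated section ring. We give a short proof, valid for every connected nodal curve and in every characteristic. A single one-parameter subgroup argument and a dimension count identify this ring with the ring of invariants of a special linear group acting on an affine variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a connected projective curve with at worst nodes, over an algebraically closed field $k$, and let $\Bun_{\SL(r)}(C)$ be the stack of rank $r$ vector bundles on $C$ with trivialized determinant. The determinant of cohomology is the line bundle $\cD$ on this stack with fiber $\det \HH^0(C,E)^*\otimes\det \HH^1(C,E)$ at $E$. We prove the following.

\begin{theorem}\label{main}
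The $k$-algebra
$$A=\bigoplus_{m\ge 0}A_m,\qquad A_m=\HH^0(\Bun_{\SL(r)}(C),\cD^{\otimes m}),$$
is finitely generated.
\end{theorem}

For $k=\mathbb{C}$ and $C$ stable of genus at least two, this is the main theorem of Belkale and Gibney \cite[Theorem 1.1]{BG}. The earlier proofs known to us all use factorization, which decomposes $A_m$ according to dominant weights attached to the nodes. They then either estimate the poles of each summand along degenerating families of bundles \cite{BG,Wilson}, or apply the minimal model program to moduli spaces of parabolic bundles \cite{MY,ZZ}. We compare these arguments with ours, and give the sources of the ideas we use, in Section \ref{history}.

The proof given here needs no factorization, pole estimates or birational geometry, and no moduli space of semistable sheaves. It does not assume the case of smooth curves. Instead we exhibit $A$ as a ring of invariants.

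\begin{theorem}\label{invariants}
There are a vector space $V$, a line bundle $L$ on $C$, and a $\GL(V)$-stable closed subvariety $Y\subset \Hom(\wedge^rV,\HH^0(C,L))$ such that $A\cong R^{\SL(V)}$, where $R$ is the coordinate ring of the normalization of $Y$.
\end{theorem}

Theorem \ref{main} then follows from Hilbert's theorem: if a reductive group acts rationally on a finitely generated $k$-algebra, the invariants are finitely generated. (In positive characteristic this is due to Nagata and Haboush; see \cite[Theorem 1.1 and the Appendix to Chapter 1]{GIT}.)

\subsection{Outline of the proof of Theorem \ref{invariants}}
After a twist, $A$ is the ring of $\SL(V)$-invariant functions of pairs $(E,\phi)$, where $\det E=L$ and $\phi:V\to\HH^0(C,E)$ is linear (Section \ref{pairs}). The variety $Y$ is the closure of the set of tensors $\wedge^r\phi$, and elements of $A$ are regular on an open set $Y^0\subset Y$ (Section \ref{gieseker}). A semistable point of $Y$ comes from a vector bundle on the normalization of $C$, and a one-parameter subgroup shows that this bundle has no higher cohomology (Section \ref{semistable}). We can therefore count such points by Riemann--Roch. Those outside $Y^0$ have codimension at least three (Section \ref{count}). So the semistable locus contains no divisor along which an element of $A$ could have a pole, and the theorem follows (Section \ref{fg}).

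\section{The section ring as a ring of invariant functions}\label{pairs}

In this section we fix notation and interpret elements of $A$ as functions on a smooth stack $\cZ$ (Lemma \ref{functions}). For $r=1$ the stack of bundles is a point and $A$ is a polynomial ring in one variable, so we assume $r\ge 2$ throughout.

\subsection{Notation}
Let $g$ be the arithmetic genus of $C$, let $S$ be its set of nodes, and let $\nu:X\to C$ be the normalization. Write $X_i$ for the components of $X$ and $g_i$ for their genera. Put $\Sigma=\nu^{-1}(S)$ and $n_i=|\Sigma\cap X_i|$. If $E$ is a vector bundle on $C$, then $\nu_*(\nu^*E(-\Sigma))$ is the subsheaf of sections of $E$ vanishing at the nodes. It has finite colength, so
\begin{equation}\label{compare}
\HH^0(X,\nu^*E(-\Sigma))\hookrightarrow \HH^0(C,E),\qquad \HH^1(X,\nu^*E(-\Sigma))\twoheadrightarrow \HH^1(C,E).
\end{equation}

Fix an integer $d$ with
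\begin{equation}\label{dlarge}
d>2(g_i+n_i)\quad\text{for all } i,
\end{equation}
and an effective divisor $\Delta$ in the smooth locus of $C$ having degree $d$ on each component. Set
$$L=\cO_C(r\Delta),\qquad N=r\chi(\cO_C(\Delta)),\qquad V=k^N,\qquad G=\SL(V).$$
The line bundle $\cO_X(\Delta-\Sigma)$ has degree greater than $2g_i$ on $X_i$, so it has no $\HH^1$ and no base points. By \eqref{compare}, $\cO_C(\Delta)$ has no $\HH^1$ and is globally generated (at the nodes, by the section $1$). In particular $N\ge 2r$.

For a line bundle $M$ on a curve, let $\Bun(M)$ be the stack of rank $r$ bundles $E$ on that curve equipped with an isomorphism $\det E\cong M$. We use the standard fact that for $M$ on the smooth curve $X_i$, this stack is smooth and irreducible of dimension $(r^2-1)(g_i-1)$. Thus
\begin{equation}\label{dimbun}
\dim\Bun(M)=(r^2-1)(g-1-|S|)\quad\text{for $M$ on $X$}.
\end{equation}
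The map $\Bun(L)\to\Bun(\nu^*L)$ is a fiber bundle, whose fiber $\SL(r)^S$ records the gluing at the nodes. Hence $\Bun(L)$ is smooth and irreducible of dimension $(r^2-1)(g-1)$.

Twisting by $\cO_C(\Delta)$ identifies $\Bun_{\SL(r)}(C)$ with $\Bun(L)$, and it preserves the determinant of cohomology. Indeed, passing from $E$ to $E(p)$, for a smooth point $p$, changes the latter by the line $\det(E(p)|_p)^*$, which is constant when $\det E$ is fixed. From now on we work on $\Bun(L)$, where $\chi(E)=N$.

\subsection{The stack of pairs}

\begin{definition}
Let $\cU\subset\Bun(L)$ be the open substack where $\HH^1(C,E)=0$. Let $\cZ$ be the stack of pairs $(E,\phi)$, with $E\in\cU$ and $\phi:V\to\HH^0(C,E)$ any linear map. Let $\cZ^0\subset\cZ$ be the open substack where $\phi(V)$ generates $E$.
\end{definition}

The stack $\cZ^0$ is nonempty: take $E=\cO_C(\Delta)^{\oplus r}$ and $\phi$ bijective. Since $\cZ$ is a vector bundle of rank $N^2$ over $\cU$, it is smooth and irreducible. The group $\GL(V)$ acts on it on the right, by $\phi\mapsto\phi\circ\gamma$.

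\begin{lemma}\label{functions}
We have $A\cong\cO(\cZ)^G$. An element $f\in A_m$ satisfies $f(E,\phi\circ\gamma)=(\det\gamma)^mf(E,\phi)$.
\end{lemma}

\begin{proof}
If $\dim H=N$, the $G$-invariant polynomials on $\Hom(V,H)$ are the polynomials in the determinant; they form the algebra $\bigoplus_{m\ge0}(\det H^*)^{\otimes m}$. Applying this to $H=\HH^0(C,E)$ over $\cU$ gives
$$\cO(\cZ)^G=\bigoplus_{m\ge0}\HH^0(\cU,\cD^{\otimes m}),$$
with the stated transformation rule. It remains to check that the complement of $\cU$ in the smooth stack $\Bun(L)$ has codimension at least two. This is the usual count (cf.\ \cite[Lemma 8.2]{BL}).

Suppose $\HH^1(C,E)\ne0$. By \eqref{compare} and Serre duality, some $F=\nu^*E|_{X_i}$ has a nonzero map to $\omega_{X_i}(\Sigma)$. So there is an exact sequence $0\to F'\to F\to Q\to0$, with $Q$ a line bundle of degree $e\le 2g_i-2+n_i\le d-2$. For fixed $e$, these sequences form a smooth stack of dimension $-\chi(\mathfrak p)$, where $\mathfrak p\subset\mathfrak{sl}(F)$ is the bundle of traceless endomorphisms preserving $F'$. Since $\mathfrak{sl}(F)/\mathfrak p=(F')^*\otimes Q$, its image in $\Bun(L|_{X_i})$ has codimension at least
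$$-\chi((F')^*\otimes Q)=r(d-e)+(r-1)(g_i-1)\ge r+1.$$
Locally on the stack only finitely many $e$ occur, and $\Bun(L)\to\Bun(L|_{X_i})$ is smooth. This gives the required bound.
\end{proof}

\section{The affine variety $Y$}\label{gieseker}

Here we define $Y$ and $R$, following Gieseker \cite{Gie}, and record two properties shared by all points of $Y$.

\subsection{Definitions}
We view an element $T\in\Hom(\wedge^rV,\HH^0(C,L))$ as an alternating function of $r$ vectors. When we speak of the vanishing of $T(v_1,\dots,v_r)$ on $X$, we mean that of its pullback.

\begin{definition}
Define $\tau:\cZ\to\Hom(\wedge^rV,\HH^0(C,L))$ by
$$\tau(E,\phi)(v_1,\dots,v_r)=\phi(v_1)\wedge\dots\wedge\phi(v_r).$$
Let $Y$ be the closure of the image of $\tau$, with its reduced structure, and let $\pi:\Spec R\to Y$ be its normalization.
\end{definition}

Thus $Y$ is irreducible, $\pi$ is finite, and $R$ is a finitely generated domain with a rational action of $\GL(V)$.

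For $T\in Y$ and $p\in C$, the alternating form $T|_p$ satisfies the Pl\"ucker relations, since these are closed conditions. Recall what the Pl\"ucker embedding says. On a reduced scheme, a surjection from $\wedge^rV\otimes\cO$ to a line bundle $M$ which satisfies these relations pointwise is induced by a unique rank $r$ quotient bundle $V\otimes\cO\to E$ and a unique isomorphism $\det E\cong M$.

Over the open set of $T\in Y$ without base points on $C$, we therefore get a family of pairs $(E,\phi)$ with $\phi(V)$ generating $E$. Let $Y^0$ be the smaller open set where also $\HH^1(C,E)=0$. This family gives an inverse to $\tau:\cZ^0\to Y^0$. Hence $Y^0\cong\cZ^0$ is smooth, and
\begin{equation}\label{dimY}
\dim Y=(r^2-1)(g-1)+N^2.
\end{equation}
Elements of $R$ are rational functions on $\cZ$ that are integral over $\cO(\cZ)$. They are regular because $\cZ$ is smooth. By Lemma \ref{functions},
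\begin{equation}\label{sandwich}
R^G=R\cap A\ \subset\ A\ \subset\ \cO(Y^0).
\end{equation}
The subalgebra $R^G$ is graded, being stable under the scalars in $\GL(V)$. We will show that it is all of $A$.

\subsection{Two closed conditions}

\begin{lemma}\label{closed}
Let $T\in Y$.
\begin{enumerate}
\item For each $i$ there is a subspace $K_i\subset V$ of dimension $r(d+1-g_i-n_i)$ such that, if $v_1\in K_i$, then $T(v_1,\dots,v_r)$ vanishes on every $X_j$ with $j\ne i$.
\item For each $s\in S$ there is a subspace $K_s\subset V$ of codimension $r$ such that, if $1\le c\le r$ and $v_1,\dots,v_c\in K_s$, then $T(v_1,\dots,v_r)$ vanishes to order at least $c$ at both points of $\nu^{-1}(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each condition is closed on the product of $Y$ with a Grassmannian. Grassmannians are complete, so the set of $T$ admitting such a subspace is closed in $Y$. It therefore suffices to treat the dense set of $T=\tau(E,\phi)$ with $\phi$ bijective. For (1), take $K_i$ inside $\phi^{-1}\HH^0(X_i,\nu^*E(-\Sigma))$, which is large enough by Riemann--Roch. For (2), take $K_s$ inside the kernel of $V\to E|_s$.
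\end{proof}

\section{Semistable points of $Y$}\label{semistable}

In this section we describe the semistable points of $Y$ by vector bundles on $X$.

\begin{definition}
A point $T\in Y$ is semistable if $h(y)\neq0$ for some $y\in\pi^{-1}(T)$ and some homogeneous $h\in R^G$ of positive degree.
\end{definition}

\begin{proposition}\label{vanishing}
Let $T\in Y$ be semistable. Then $T$ vanishes identically on no component of $X$, so it has a base divisor $B$ on $X$. There are a bundle $F\in\Bun(\nu^*L(-B))$ and a linear map $\psi:V\to\HH^0(X,F)$ such that $\psi(V)$ generates $F$, $\nu^*T=\wedge^r\psi$, and
$$\HH^1(X,F(-\Sigma))=0.$$
\end{proposition}

We deduce this from the following lemma.

\begin{lemma}\label{oneps}
Let $T\in Y$ be semistable, and let $V'\subset V$ have codimension $c\le g_i+n_i$. Then the restriction of $T$ to $\wedge^rV'$ does not vanish identically on $X_i$.
\end{lemma}

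\begin{proof}
Suppose it does. Take $K_i$ from Lemma \ref{closed}(1), and choose a decomposition
$$V=V_-\oplus V_0\oplus V_+,\qquad V_-=K_i\cap V',\qquad V_-\oplus V_0=V'.$$
Let $\lambda(t)\in\GL(V)$ act on the three summands by $t^{-1}$, $1$ and $t^{r-1}$. By \eqref{dlarge} we have $\dim K_i>rc$, so $\dim V_->(r-1)c$. Since $\dim V_+=c$, it follows that $\det\lambda(t)$ is a negative power of $t$.

Let $v_1,\dots,v_r$ be weight vectors of negative total weight. None of them lies in $V_+$, so $T(v_1,\dots,v_r)$ vanishes on $X_i$. At least one lies in $V_-\subset K_i$, so it vanishes on the other components too. Hence $T\cdot\lambda(t)$ has a limit in $Y$ as $t\to0$. As $\pi$ is finite, $y\cdot\lambda(t)$ has a limit for every $y\in\pi^{-1}(T)$. If $h\in R^G$ has degree $m>0$, then
$$h(y\cdot\lambda(t))=(\det\lambda(t))^m\,h(y)$$
is regular at $t=0$, which forces $h(y)=0$. This contradicts semistability.
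\end{proof}

\begin{proof}[Proof of Proposition \ref{vanishing}]
The first assertion is Lemma \ref{oneps} with $V'=V$. The surjection $\wedge^rV\otimes\cO_X\to\nu^*L(-B)$ satisfies the Pl\"ucker relations away from $B$, hence everywhere, and so it defines $(F,\psi)$.

If $\HH^1(X_i,F(-\Sigma))\ne0$, Serre duality gives a nonzero map $F|_{X_i}\to\omega_{X_i}(\Sigma)$. The kernel $V'$ of the induced map $V\to\HH^0(X_i,\omega_{X_i}(\Sigma))$ has codimension at most $g_i+n_i$. Over $X_i$, the sections in $\psi(V')$ lie in a subsheaf of rank $r-1$. So $T$ restricted to $\wedge^rV'$ vanishes on $X_i$, contrary to Lemma \ref{oneps}.
\end{proof}

\section{The codimension of the boundary}\label{count}

We now count the data $(B,F,\psi)$ of Proposition \ref{vanishing}, with the following result.

\begin{proposition}\label{codim}
The set of semistable points in $Y\setminus Y^0$ has codimension at least three in $Y$.
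\end{proposition}

\subsection{The count at a node}
For a node $s$ with $\nu^{-1}(s)=\{x,x'\}$, put $b_s=\mult_xB+\mult_{x'}B$, and let
$$\psi_s=(\psi_x,\psi_{x'}):V\to F|_x\oplus F|_{x'}$$
be the evaluation of $\psi$.

\begin{lemma}\label{node}
Fix $B$ and $F$. The maps $\psi_s$ that arise from semistable points of $Y$ lie in a subvariety of $\Hom(V,F|_x\oplus F|_{x'})$ of dimension at most
$$\begin{cases}Nr+r^2-1&\text{if } b_s=0,\\ Nr+r^2-1+Nb_s-3&\text{if } b_s>0.\end{cases}$$
\end{lemma}

\begin{proof}
If $b_s=0$, then $\det F|_x=L|_s=\det F|_{x'}$, and $\wedge^r\psi_x=T|_s=\wedge^r\psi_{x'}$ is nonzero. So $\psi_{x'}=u\circ\psi_x$ for an isomorphism $u:F|_x\to F|_{x'}$ of determinant one. There are $Nr$ parameters for $\psi_x$ and $r^2-1$ for $u$.

If $b_s>0$, then $T|_s=0$, so both $x$ and $x'$ occur in $B$. Therefore
$$a=\min(b_s,r)\ge2.$$
Take $K_s$ from Lemma \ref{closed}(2), and let $c=\dim\psi_x(K_s)$. Choose $v_1,\dots,v_r\in V$ mapping to a basis of $F|_x$, with $v_1,\dots,v_c\in K_s$. Then $T(v_1,\dots,v_r)$ vanishes at $x$ to order exactly $\mult_xB$, so $c\le\mult_xB$. The same holds at $x'$, and hence $\dim\psi_s(K_s)\le b_s$. Since $K_s$ has codimension $r$, the rank of $\psi_s$ is at most $r+a$. The $2r\times N$ matrices of rank at most $r+a$ form a variety of dimension
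\[(r+a)(N+r-a)=Nr+r^2+Na-a^2\le Nr+r^2+Nb_s-4.\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{codim}}
\begin{proof}
If $T$ is semistable and $B=0$, then $T$ has no base points on $C$, and it defines a bundle $E$ with $\nu^*E=F$. By \eqref{compare} and Proposition \ref{vanishing}, $\HH^1(C,E)=0$, so $T\in Y^0$.

Now fix $B\ne0$. Let $S_B$ be the set of nodes with $b_s>0$, and let $b_0=\deg B-\sum_sb_s$ be the degree of the part of $B$ outside $\Sigma$. A semistable $T$ with base divisor $B$ is determined by $(F,\psi)$, which we choose in three stages.
\begin{enumerate}
\item The bundle $F$ varies in a stack of dimension $(r^2-1)(g-1-|S|)$, by \eqref{dimbun}.
\item Given $F$, by Lemma \ref{node} the maps $\psi_s$, for $s\in S$, vary in dimension at most
$$|S|(Nr+r^2-1)+N(\deg B-b_0)-3|S_B|.$$
\item Given these, $\psi$ is determined up to an element of $\Hom(V,\HH^0(X,F(-\Sigma)))$. Since $\HH^1(X,F(-\Sigma))=0$, this space has dimension
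$$N\chi(F(-\Sigma))=N(N-r|S|-\deg B).$$
\end{enumerate}
The pairs $(F,\psi)$ have no nontrivial automorphisms, because $\psi(V)$ generates $F$. So the sum of these three numbers bounds the dimension of the set of semistable $T$ with base divisor $B$. By \eqref{dimY}, the sum equals
$$\dim Y-Nb_0-3|S_B|.$$

Finally let $B$ vary. Since $\deg B\le\deg L$, there are finitely many choices for $b_0$ and for the multiplicities of $B$ along $\Sigma$. For each choice, $B$ moves in a family of dimension $b_0$. The corresponding points $T$ thus have codimension at least
$$(N-1)b_0+3|S_B|.$$
This is at least three, because $B\neq0$ and $N\ge2r\ge4$.
\end{proof}

\section{Finite generation}\label{fg}

Here we complete the proofs of Theorems \ref{main} and \ref{invariants}. We first check that semistable points exist.

\begin{lemma}\label{theta}
The ring $R^G$ has a nonzero homogeneous element of positive degree.
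\end{lemma}

\begin{proof}
Let $n=N/r=h^0(C,\cO_C(\Delta))$. Choose, one at a time, smooth points $p_1,\dots,p_n$ such that no nonzero section of $\cO_C(\Delta)$ vanishes at all of them. After trivializing each $L|_{p_j}$, set
$$h(T)=T|_{p_1}\wedge\dots\wedge T|_{p_n}\in\wedge^NV^*\cong k.$$
This is a $G$-invariant polynomial, homogeneous of positive degree. Its value at $\tau(E,\phi)$ is the determinant of $V\to\bigoplus_jE|_{p_j}$, which is nonzero for $E=\cO_C(\Delta)^{\oplus r}$ and $\phi$ bijective.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{invariants}]
By Hilbert's theorem $R^G$ is finitely generated. Let $h_1,\dots,h_l$ be nonzero homogeneous elements of positive degree that generate it over its degree zero part. By \eqref{sandwich}, it suffices to show that every homogeneous $f\in A$ lies in $R$.

The function $f$ is regular on $\pi^{-1}(Y^0)\cong Y^0$. Every point of the normal variety $\Spec R[1/h_j]$ lies over a semistable point of $Y$. By Proposition \ref{codim} and the finiteness of $\pi$, the function $f$ is regular on this variety outside codimension two, hence everywhere. So there is an integer $q$ such that
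$$h_j^qf\in R\cap A=R^G\qquad\text{for all } j.$$

Let $J\subset R^G$ be the ideal spanned by the homogeneous elements of degree at least $m$. For large $m$ we have $J\subset(h_1^q,\dots,h_l^q)$, and so $fJ\subset R^G$. As $\deg f\ge0$, in fact $fJ\subset J$. The ideal $J$ is finitely generated, and it is nonzero by Lemma \ref{theta}. By the determinant trick, $f$ is integral over $R^G$. Since $R$ is normal, $f\in R$.
\end{proof}

\section{History and an open question}\label{history}

\subsection{Earlier proofs}
Belkale and Gibney \cite{BG} show by a pole calculation that each summand in the factorization of $A_m$, for $m$ sufficiently divisible, extends to a compactification by torsion free sheaves. The polarization depends on the summand, and they treat the resulting quotients together as quotients of one normalized master space.

The closest precedent for Theorem \ref{invariants} is the work of Wilson \cite{Wilson}, for groups of types A and C. It identifies $\Proj A$ with a single quotient, a normalized version of the moduli space of singular principal bundles of Schmitt and Mu\~noz Casta\~neda. There too, sections are extended by factorization and a pole calculation. The plan of comparing $A$ with the invariants on a normalized closure is taken from \cite{BG,Wilson}. What is different here is that the extension of sections becomes automatic, by Proposition \ref{codim}.

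Moon and Yoo \cite{MY} prove that moduli spaces of parabolic bundles on smooth curves are of Fano type. They then apply the finite generation theorem of Birkar, Cascini, Hacon and McKernan \cite{BCHM}, and reach nodal curves through the factorization of conformal blocks. Zhang and Zhou \cite{ZZ} extend this method to all classical groups. Both papers allow marked points. We have not considered marked points, other groups, or families of curves.

\subsection{Sources of the method}
Encoding a bundle by the tensor $\wedge^r\phi$ is Gieseker's idea \cite{Gie}. Destabilizing a point by means of a map to the canonical bundle is a familiar step in constructions of this kind. Lemma \ref{closed}(1) adapts that step to reducible curves.

Sun \cite{Sun} studied torsion free sheaves $E$ with a map $\wedge^rE\to L$ as limits of bundles with fixed determinant; the semistable boundary points of $Y$ play the same role. For irreducible nodal curves, codimension estimates in the spirit of Proposition \ref{codim}, for moduli spaces of semistable sheaves with fixed determinant, appear in the work of Bhosle and her collaborators; see \cite{ABS} and \cite[Section 5]{BB}.

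The invariant in Lemma \ref{theta} is the classical theta function. The last step of Section \ref{fg} is a form of the lemma of Seshadri \cite[Lemma 4.15]{NR} that is also used in \cite{BG}. We proved it by the integrality argument of \cite[II, proof of Theorem 5.19]{Hartshorne}.

\subsection{Other singularities}
It is asked in \cite{BG} whether finite generation holds for all singular curves. The variety $Y$ can be defined for any reduced projective curve, but the estimate in Lemma \ref{node} is specific to nodes.

\begin{question}
For which reduced projective curves do the semistable points of $Y\setminus Y^0$ have codimension at least two in $Y$, when $d$ is large?
\end{question}

\end{document}
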